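\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{A short proof of superdiffusivity of asymmetric exclusion
in dimensions one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Landim, Quastel, Salmhofer and
Yau that the diffusion coefficient of asymmetric exclusion grows, in the
sense of Laplace transforms, at least like $t^{1/4}$ in $d=1$ and
$(\log t)^{1/2}$ in $d=2$. One argument covers both dimensions, all
densities, and all finite range jump laws with a drift. No comparison
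with free particles is needed.
\end{abstract}

\section{Introduction}

In the asymmetric exclusion process on $\Z^d$, a particle at $x$ jumps to
$x+z$ at rate $p(z)$ whenever that site is empty. We take $p$ with nonzero
mean and run the process in equilibrium. A density fluctuation then
travels at a fixed velocity and spreads as it goes. The spreading is
measured by the diffusion coefficient $D(t)$, a constant multiple of
$t^{-1}$ times the spatial variance of the correlation function
$$
S(x,t)=\operatorname{Cov}\big(\eta_x(t),\eta_0(0)\big).
$$

For $d\ge3$ the diffusion coefficient stays bounded \cite{LY}. Van
Beijeren, Kutner and Spohn \cite{BKS} predicted that it grows like
$t^{1/3}$ in $d=1$ and like $(\log t)^{2/3}$ in $d=2$. Landim, Quastel,
Salmhofer and Yau \cite{LQSY} proved the lower bounds $t^{1/4}$ and
$(\log t)^{1/2}$, in the sense of Laplace transforms. They expand a
resolvent equation by degree, show that truncation at degree three gives a
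lower bound, compare with a system without hard core, and estimate the
latter by a three particle Fourier integral. The comparison is the longest
part of their paper. In $d=1$ it loses a logarithm, which they recover by
a separate computation.

Bernardin \cite{B} gave further comparison estimates between exclusion and
free particles, in a form suited to the variational formula for the
resolvent; see also \cite{S}. Quastel and Valk\'o \cite{QV2} used that
formula and suitable test functions to extend the bounds of \cite{LQSY} to
a class of lattice gases that includes finite range exclusion at every
density. These are the works closest to ours.

The predicted exponents have since been confirmed, by much harder
arguments. In $d=1$, Quastel and Valk\'o \cite{QV1} obtained the lower
bound $t^{1/3}$ by comparison with the exactly solved totally asymmetric
process, and Bal\'azs and Sepp\"al\"ainen \cite{BS} found the order of
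$D(t)$ for nearest neighbor jumps by coupling. In $d=2$, Yau \cite{Y}
obtained the exponent $2/3$ by estimating truncations of high degree.
Moulard \cite{M} recently found the exact asymptotics when the
antisymmetric part of $p$ is supported on a line.

The purpose of this article is to prove the bounds of \cite{LQSY} simply.
We use only the degree two component of the resolvent equation, without
truncation. It contains coefficients of degree three, which are indexed by
three distinct sites. To bound them, we freeze two of the sites and let
the third move in a half-space containing neither. The hard core is then
never felt, and all that is needed is the Green function of one random
walk. Schwarz's inequality finishes the proof.

The reduction to the resolvent, the expansion by degree and the form of
the last integral come from \cite{LQSY}. Moving one occupation variable
away from the others is an idea familiar from the one-block estimate of
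Gon\c calves, Jara and Simon \cite{GJS} and the flow lemma of Jara and
Menezes \cite{JM}. The last step, an inequality for each wave number
followed by a sum rule, has the pattern of the Mermin--Wagner argument
\cite{MW}. No estimate from these papers is used.

\subsection{The model and main results}

Let $d\in\{1,2\}$. Let $p:\Z^d\to[0,\infty)$ have finite support, with
$p(0)=0$ and
$$
b=\sum_z z\,p(z)\neq0 .
$$
We assume that the support of $p$ generates the group $\Z^d$. This costs
nothing: otherwise the process splits into independent copies, each living
on a lattice of dimension one or two, and the bound below is stronger in
dimension one.

Write $\eta^{x,y}$ for the configuration $\eta\in\{0,1\}^{\Z^d}$ with the
values at $x$ and $y$ exchanged. The generator acts on local functions by
$$
\calL f(\eta)=\sum_{x,z}p(z)\,c_{x,x+z}(\eta)
\big[f(\eta^{x,x+z})-f(\eta)\big],
\qquad c_{x,y}=\eta_x(1-\eta_y).
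$$
Fix $\rho\in(0,1)$ and start the process from the Bernoulli product
measure of density $\rho$, which is invariant. We write $E$ for the
expectation and $\la\cdot,\cdot\ra$ for the inner product under this
measure. The adjoint $\calL^*$ is obtained by replacing $p(z)$ with
$p(-z)$. Put $\chi=\rho(1-\rho)$ and $\xi_x=\eta_x-\rho$, so that
\begin{equation}\label{rate}
c_{x,y}=\chi+(1-\rho)\,\xi_x-\rho\,\xi_y-\xi_x\xi_y .
\end{equation}
With the velocity $v=(1-2\rho)b$, the diffusion coefficient is the matrix
$$
D_{ij}(t)=\frac1{2\chi t}
\Big\{\sum_x x_ix_j\,S(x,t)-\chi\,v_iv_j\,t^2\Big\}.
$$

\begin{theorem}\label{th:main}
Let $\ell\in\R^d$ satisfy $\ell\cdot b\ne0$. There is $c>0$ such that for
all small $\lambda>0$,
$$
\int_0^\infty e^{-\lambda t}\,t\,\big(\ell\cdot D(t)\ell\big)\,dt\;\ge\;
\begin{cases}
c\,\lambda^{-2-1/4}, & d=1,\\
c\,\lambda^{-2}\,|\log\lambda|^{1/2}, & d=2.
\end{cases}
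$$
\end{theorem}

Theorem 1 of \cite{LQSY} is the case $\rho=1/2$, $\ell=e_1$, with
$p(1)=1$ in $d=1$, and $p(e_1)=1$, $p(\pm e_2)=1/2$ in $d=2$.

Let $\tau_x$ denote translation by $x$, and set
$\lla f,f'\rra=\sum_x\operatorname{Cov}(\tau_xf,f')$. Define
$$
w=\sum_z(\ell\cdot z)\,p(z)\,\xi_0\xi_z,
\qquad \kappa=\sum_z(\ell\cdot z)^2p(z).
$$
The Green--Kubo formula \cite{LOY}, whose short derivation is recalled in
Section~\ref{sec:GK}, states that
\begin{equation}\label{GK}
t\,\big(\ell\cdot D(t)\ell\big)=\frac{\kappa t}2
+\frac1\chi\int_0^t(t-s)\,\lla w,e^{s\calL}w\rra\,ds .
\end{equation}
The integral in Theorem~\ref{th:main} therefore equals
$\lambda^{-2}(\kappa/2+K/\chi)$, where
$$
K=\int_0^\infty e^{-\lambda t}\,\lla w,e^{t\calL}w\rra\,dt .
$$

From now on $\lambda>0$ is small, and $c,C$ are positive constants that do
not depend on it. Put $G=\lambda^{-1/2}$ in $d=1$ and $G=|\log\lambda|$ in
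$d=2$. This is the order of the Green function of a random walk: direct
integration gives
\begin{equation}\label{G}
c\,G\le\int_{|k|\le\lambda^{1/4}}\frac{dk}{\lambda+|k|^2}
\le\int_{[-\pi,\pi]^d}\frac{dk}{\lambda+|k|^2}\le C\,G .
\end{equation}
In both dimensions, Theorem~\ref{th:main} is reduced to the same estimate.

\begin{lemma}\label{le:main}
$K\ge c\,\sqrt G$.
\end{lemma}

\section{Duality and the degree two equation}

For a local function $f$, let
$$
U(f)=\int_0^\infty e^{-\lambda t}\,\lla w,e^{t\calL}f\rra\,dt .
$$
Thus $U$ is linear and translation invariant, and $U(w)=K$. For a finite
set $\Lambda\subset\Z^d$ we put $\xi_\Lambda=\prod_{x\in\Lambda}\xi_x$ and
abbreviate $U(\xi_\Lambda)$ to $U(\Lambda)$.

To avoid questions of domains, we view $U$ as a limit from the torus
$(\Z/N\Z)^d$. There, let $W=\sum_x\tau_xw$. In the graphical construction
\cite{L}, the configuration at time $t$ in a given finite set is
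determined by the clocks and initial data within distance $r$, outside an
event of probability $O(e^{-r})$. This holds on $\Z^d$ and, uniformly in
$N$, on the torus. So correlations at a fixed time lag decay exponentially
in space, and $\la W,e^{t\calL}f\ra\to\lla w,e^{t\calL}f\rra$ as
$N\to\infty$. Moreover
$$
\la W,e^{t\calL}f\ra
=N^{-d}\Big\la W,\;e^{t\calL}\sum_x\tau_x(f-Ef)\Big\ra
$$
is bounded in $t$ and $N$, since both sums of translates have norm
$O(N^{d/2})$. By dominated convergence,
\begin{equation}\label{limit}
U(f)=\lim_{N\to\infty}\la\phi_N,f\ra,
\qquad \phi_N=(\lambda-\calL^*)^{-1}W .
\end{equation}
In particular we have the resolvent equation
\begin{equation}\label{res}
\lambda U(f)-U(\calL f)=\lla w,f\rra .
\end{equation}

The first lemma is the usual energy estimate, written for the coefficients
$U(\Lambda)$.

\begin{lemma}\label{le:energy}
We have
\begin{equation}\label{mass}
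\lambda\sum_{\Lambda\ni0}|\Lambda|^{-1}\,U(\Lambda)^2\le K ,
\end{equation}
and, for every permutation $\sigma$ of $\Z^d$ moving finitely many sites,
\begin{equation}\label{grad}
\sum_\Lambda\big[U(\sigma\Lambda)-U(\Lambda)\big]^2\le C_\sigma K .
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi=\phi_N$ is translation invariant, so
$$
\la\phi,w\ra=N^{-d}\la\phi,(\lambda-\calL^*)\phi\ra
=\lambda N^{-d}E[\phi^2]
+\frac14\sum_zp(z)\,E\big[(\phi(\eta^{0,z})-\phi(\eta))^2\big].
$$
The left side tends to $K$. The $\xi_\Lambda$ are orthogonal and have norm
at most one. Hence, by translation invariance and Bessel's inequality,
$$
\sum_{\Lambda\ni0}|\Lambda|^{-1}\la\phi,\xi_\Lambda\ra^2
=N^{-d}\sum_{\Lambda\neq\emptyset}\la\phi,\xi_\Lambda\ra^2
\le N^{-d}E[\phi^2].
$$
Likewise, if $\sigma$ is the transposition of $x$ and $x+z$,
$$
\sum_\Lambda\la\phi,\xi_{\sigma\Lambda}-\xi_\Lambda\ra^2
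\le E\big[(\phi(\eta^{0,z})-\phi(\eta))^2\big].
$$
By \eqref{limit} and Fatou's lemma we obtain \eqref{mass}, and also
\eqref{grad} for these transpositions when $p(z)>0$. Since the support of
$p$ generates $\Z^d$, every $\sigma$ in the statement is a finite product
of such transpositions. The triangle inequality in $\ell^2$ then gives
\eqref{grad} in general.
\end{proof}

We now take $f=\xi_0\xi_x$ in \eqref{res}. Put $u(x)=U(\{0,x\})$ for
$x\ne0$, and $u(0)=0$. For $z$ in the support of $p$ and
$x\notin\{0,z\}$, put
\begin{equation}\label{I}
I_z(x)=U(\{0,x\})-U(\{z,x\})-U(\{0,z,x\})+U(\{0,-z,-x\}),
\end{equation}
and let $I_z(0)=I_z(z)=0$. Finally, let
$m(x)=\chi^2(\ell\cdot x)\,[p(x)-p(-x)]$.

\begin{lemma}\label{le:eq}
For every $x\in\Z^d$,
\begin{equation}\label{eq}
\lambda u(x)+\sum_zp(z)\big[I_z(x)-I_z(x+z)\big]=m(x).
\end{equation}
\end{lemma}

\begin{proof}
At $x=0$ every term vanishes. Let $x\ne0$. Then
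$\lla w,\xi_0\xi_x\rra=m(x)$. Listing the jumps into and out of the sites
$0$ and $x$, we find
$$
\calL(\xi_0\xi_x)=\sum_zp(z)\big[c_{-z,0}\,\xi_x-c_{0,z}\,\xi_x
+c_{x-z,x}\,\xi_0-c_{x,x+z}\,\xi_0\big],
$$
where jumps between $0$ and $x$ are to be omitted, as they do not change
$\xi_0\xi_x$. Define $J_z(y)=U(c_{0,z}\,\xi_y)$ for $y\notin\{0,z\}$, and
$J_z(0)=J_z(z)=0$. These two zero values account exactly for the omitted
terms, so translation invariance gives
$$
U\big(\calL(\xi_0\xi_x)\big)
=\sum_zp(z)\big[J_z(x+z)-J_z(x)+J_z(z-x)-J_z(-x)\big].
$$
It remains to check that $J_z(y)-J_z(z-y)=I_z(y)$ for all $y$. This is
clear for $y\in\{0,z\}$. For other $y$, by \eqref{rate} and translation
invariance,
\begin{align*}
J_z(y)&=\chi U(\{0\})+(1-\rho)U(\{0,y\})-\rho\,U(\{z,y\})-U(\{0,z,y\}),\\
J_z(z-y)&=\chi U(\{0\})+(1-\rho)U(\{z,y\})-\rho\,U(\{0,y\})
-U(\{0,-z,-y\}).
\end{align*}
The difference is \eqref{I}.
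\end{proof}

\section{The lower bound}

The terms of degree three in \eqref{I} hardly depend on $z$, so we replace
$z$ by a convenient neighbor of the origin. For $x\ne0$, take the neighbor
on the side away from $x$:
$$
n(x)=\begin{cases}\phantom{-}e_1,&x_1\le0,\\-e_1,&x_1>0.\end{cases}
$$
The sites $0$, $n(x)$, $x$ are always distinct. Let
$h(x)=U(\{0,n(x),x\})$, with $h(0)=0$, and define
$$
H(x)=h(x)-h(-x),\qquad R_z=I_z+H .
$$
Write $\|\cdot\|$ for the norm of $\ell^2(\Z^d)$. By \eqref{mass},
$\lambda\|u\|^2\le2K$. The other two bounds that we need are proved in the
next section.

\begin{lemma}\label{le:three}
$\|R_z\|^2\le CK$ for $z$ in the support of $p$, and $\|H\|^2\le CGK$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:main}]
Let $\hat f(k)=\sum_xe^{-ik\cdot x}f(x)$, and set
$$
Q(k)=\lambda|\hat u(k)|^2+\sum_{z:\,p(z)>0}|\hat R_z(k)|^2
+G^{-1}|\hat H(k)|^2 .
$$
By the three bounds above and Parseval's identity,
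\begin{equation}\label{sum}
\int_{[-\pi,\pi]^d}Q(k)\,dk\le CK .
\end{equation}
On the other hand, the Fourier transform of \eqref{eq} reads, for almost
every $k$,
$$
\hat m(k)=\lambda\hat u(k)+\sum_zp(z)(1-e^{ik\cdot z})\hat R_z(k)
-\hat H(k)\sum_zp(z)(1-e^{ik\cdot z}).
$$
The last sum is $-i\,b\cdot k+O(|k|^2)$. Restrict to
$|k|\le\lambda^{1/4}$. There $G|k|^4\le|k|^2$, and $|\hat m(k)|\ge c$
because $\hat m$ is continuous and $\hat m(0)=2\chi^2\,\ell\cdot b\ne0$.
Schwarz's inequality thus gives
$$
c\le\big[\lambda+|k|^2+G\,(b\cdot k)^2\big]\,Q(k).
$$
Divide by the bracket, integrate, and use \eqref{sum}:
$$
K\ge c\int_{|k|\le\lambda^{1/4}}
\frac{dk}{\lambda+|k|^2+G\,(b\cdot k)^2}.
$$
Let $k'$ be obtained from $k$ by multiplying the component along $b$ by
$\sqrt G\ge1$. Then $|k|\le|k'|$, and the denominator is at most
$C(\lambda+|k'|^2)$. By \eqref{G},
$$
K\ge\frac c{\sqrt G}\int_{|k'|\le\lambda^{1/4}}
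\frac{dk'}{\lambda+|k'|^2}\ge c\,\sqrt G .\qedhere
$$
\end{proof}

\section{Avoiding the hard core}

\begin{proof}[Proof of Lemma \ref{le:three}]
\emph{The bound on $R_z$.} For $x\notin\{0,z\}$,
\begin{align*}
R_z(x)={}&\big[U(\{0,x\})-U(\{z,x\})\big]
-\big[U(\{0,z,x\})-U(\{0,n(x),x\})\big]\\
&+\big[U(\{0,-z,-x\})-U(\{0,n(-x),-x\})\big].
\end{align*}
Each bracket has the form $U(\Lambda)-U(\sigma\Lambda)$, where $\Lambda$
determines $x$, and $\sigma$ is the identity or a transposition of two of
the sites $0,\pm z,\pm e_1$. By \eqref{grad}, the sum of $R_z(x)^2$ over
these $x$ is at most $CK$. Next, $R_z(0)=0$. Finally,
$R_z(z)=h(z)-h(-z)$ is the difference of the values of $U$ on two fixed
sets of three sites. A fixed permutation maps one set to the other, so
$R_z(z)^2\le CK$ by \eqref{grad} again.

\medskip\noindent
\emph{The bound on $H$.} Let $\Pi=\{y\in\Z^d:y_1\ge1\}$. Every
$\varphi\in\ell^2(\Pi)$ satisfies
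\begin{equation}\label{trace}
\varphi(e_1)^2\le CG\sum_{y\in\Pi}\Big\{\lambda\varphi(y)^2
+\sum_{i=1}^d\big[\varphi(y+e_i)-\varphi(y)\big]^2\Big\}.
\end{equation}
Indeed, extend $\varphi$ to $\Z^d$ by reflection across $y_1=1/2$. The
same sum taken over $\Z^d$ is twice the one in \eqref{trace}, and it is
comparable to $\int(\lambda+|k|^2)|\hat\varphi|^2dk$, the integral being
over $[-\pi,\pi]^d$. Since $|\varphi(e_1)|\le\int|\hat\varphi|\,dk$,
Schwarz's inequality and \eqref{G} give \eqref{trace}.

Now let $x\ne0$ with $x_1\le0$. Neither $0$ nor $x$ lies in $\Pi$, so
$$
\varphi_x(y)=U(\{0,y,x\})
$$
is a coefficient of degree three for every $y\in\Pi$. Also
$\varphi_x(e_1)=h(x)$. We apply \eqref{trace} to $\varphi_x$ and sum over
these $x$. The set $\{0,y,x\}$ determines $(x,y)$, so \eqref{mass} gives
$$
\lambda\sum_{x,y}\varphi_x(y)^2\le3K .
$$
For the gradients, let $\sigma_i$ be the transposition of $0$ and $e_i$,
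and let $\Lambda=\{-y,0,x-y\}$. The sites $-y$ and $x-y$ have negative
first coordinate, so $\sigma_i$ fixes them. By translation invariance,
$$
\varphi_x(y+e_i)-\varphi_x(y)=U(\sigma_i\Lambda)-U(\Lambda).
$$
Each $\Lambda$ comes from at most two pairs $(x,y)$. By \eqref{grad}, the
squares of these differences add up to at most $CK$. Hence
$\sum_{x_1\le0}h(x)^2\le CGK$.

The sites with $x_1>0$ are treated in the same way, with $-\Pi$ and $-e_i$
in place of $\Pi$ and $e_i$. Since $\|H\|\le2\|h\|$, the lemma follows.
\end{proof}

\section{The Green--Kubo formula}\label{sec:GK}

For completeness we derive the known identity \eqref{GK}. All sums over
$x$ converge by the exponential decay noted in Section 2. Put
$$
\beta(z)=(1-\rho)p(z)+\rho\,p(-z),\qquad
q_x=\sum_zp(z)\,(\xi_x\xi_{x+z}-\xi_{x-z}\xi_x).
$$
By \eqref{rate},
$$
\calL\xi_x=\sum_z\beta(z)(\xi_{x-z}-\xi_x)+q_x,\qquad
\calL^*\xi_0=\sum_z\beta(z)(\xi_z-\xi_0)-q_0 .
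$$
Let $B\psi(x)=\sum_z\beta(z)[\psi(x-z)-\psi(x)]$. Since
$S(x,t)=\la e^{t\calL}\xi_x,\xi_0\ra$, these two identities give in turn
$$
(\partial_t-B)S=\la e^{t\calL}q_x,\xi_0\ra,\qquad
(\partial_t-B)^2S=-\la e^{t\calL}q_x,q_0\ra .
$$
The first of these expressions vanishes at $t=0$, and
$S(x,0)=\chi\mathbf 1_{\{x=0\}}$.

We have $\sum_zz\,\beta(z)=v$ and $\sum_z(\ell\cdot z)^2\beta(z)=\kappa$.
Therefore each of the polynomials
$$
P(x,t)=1,\qquad \ell\cdot(x-vt),\qquad
\big(\ell\cdot(x-vt)\big)^2-\kappa t
$$
satisfies $\partial_tP+B^*P=0$, where $B^*$ is the adjoint of $B$ in
$\ell^2(\Z^d)$. It follows that $F(t)=\sum_xP(x,t)S(x,t)$ has
$F(0)=\chi P(0,0)$, $F'(0)=0$ and
$F''(t)=-\sum_xP(x,t)\la e^{t\calL}q_x,q_0\ra$. Summing by parts, and
dropping $t$ from the notation for $P$,
\begin{multline*}
F''(t)=\sum_{x,z,z'}p(z)p(z')\,
\la e^{t\calL}(\xi_x\xi_{x+z}),\xi_0\xi_{z'}\ra\\
\times\big[P(x+z)+P(x-z')-P(x)-P(x+z-z')\big].
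\end{multline*}
For the first two polynomials the bracket vanishes, so
$\sum_xS(x,t)=\chi$ and $\sum_x(\ell\cdot x)S(x,t)=\chi\,(\ell\cdot v)\,t$.
For the third, these two identities show that
$F(t)=2\chi t\,(\ell\cdot D(t)\ell)-\chi\kappa t$. The bracket now equals
$2(\ell\cdot z)(\ell\cdot z')$, so $F''(t)=2\lla w,e^{t\calL}w\rra$.
Integrating twice gives \eqref{GK}.

\begin{thebibliography}{99}

\bibitem{BS} M. Bal\'azs and T. Sepp\"al\"ainen, Order of current variance
and diffusivity in the asymmetric simple exclusion process,
\emph{Ann. of Math.} \textbf{171} (2010), 1237--1265.

\bibitem{BKS} H. van Beijeren, R. Kutner and H. Spohn, Excess noise for
driven diffusive systems, \emph{Phys. Rev. Lett.} \textbf{54} (1985),
2026--2029.

\bibitem{B} C. Bernardin, Fluctuations in the occupation time of a site in
the asymmetric simple exclusion process, \emph{Ann. Probab.} \textbf{32}
(2004), 855--879.

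\bibitem{GJS} P. Gon\c calves, M. Jara and M. Simon, Second order
Boltzmann--Gibbs principle for polynomial functions and applications,
\emph{J. Stat. Phys.} \textbf{166} (2017), 90--113.

\bibitem{JM} M. Jara and O. Menezes, Non-equilibrium fluctuations of
interacting particle systems, arXiv:1810.09526.

\bibitem{LOY} C. Landim, S. Olla and H.-T. Yau, Some properties of the
diffusion coefficient for asymmetric simple exclusion processes,
\emph{Ann. Probab.} \textbf{24} (1996), 1779--1808.

\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau,
Superdiffusivity of asymmetric exclusion process in dimensions one and
two, \emph{Comm. Math. Phys.} \textbf{244} (2004), 455--481;
arXiv:math/0201317.

\bibitem{LY} C. Landim and H.-T. Yau, Fluctuation--dissipation equation of
asymmetric simple exclusion processes, \emph{Probab. Theory Related
Fields} \textbf{108} (1997), 321--356.

\bibitem{L} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact,
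Voter and Exclusion Processes}, Springer, 1999.

\bibitem{MW} N. D. Mermin and H. Wagner, Absence of ferromagnetism or
antiferromagnetism in one- or two-dimensional isotropic Heisenberg models,
\emph{Phys. Rev. Lett.} \textbf{17} (1966), 1133--1136.

\bibitem{M} Q. Moulard, Superdiffusive invariance principle for the
two-dimensional asymmetric simple exclusion process, arXiv:2610.18847.

\bibitem{QV1} J. Quastel and B. Valk\'o, $t^{1/3}$ superdiffusivity of
finite-range asymmetric exclusion processes on $\Z$, \emph{Comm. Math.
Phys.} \textbf{273} (2007), 379--394.

\bibitem{QV2} J. Quastel and B. Valk\'o, Diffusivity of lattice gases,
\emph{Arch. Ration. Mech. Anal.} \textbf{210} (2013), 269--320;
arXiv:1211.3716.

\bibitem{S} S. Sethuraman, Superdiffusivity of occupation-time variance in
2-dimensional asymmetric exclusion processes with density $\rho=1/2$,
\emph{J. Stat. Phys.} \textbf{123} (2006), 787--802.

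\bibitem{Y} H.-T. Yau, $(\log t)^{2/3}$ law of the two dimensional
asymmetric simple exclusion process, \emph{Ann. of Math.} \textbf{159}
(2004), 377--405.

\end{thebibliography}

\end{document}
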